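\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cO{{\mathcal O}}
\newcommand\cL{{\mathcal L}}
\newcommand\wX{\widehat X}
\newcommand\wT{\widehat T}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Vector fields on projective varieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
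Let $X\subsetneq\bP^N$ be a smooth non degenerate complex variety of dimension $n>2N/3$ with a non zero vector field. Hartshorne's conjecture on complete intersections predicts that $X$ is a quadric. We prove this when $n>3(N-1)/4$, and also when the codimension is at most four. The vector field is allowed to be nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

Smooth subvarieties of small codimension in projective space are hard to construct. Let $X\subset\bP^N$ be a smooth non degenerate complex variety of dimension $n$ and codimension $c\geq1$. Hartshorne \cite{Ha} conjectured that $X$ is a complete intersection as soon as $n>2c$. The Grassmannian of lines of $\bP^4$ and the spinor tenfold show that this bound cannot be lowered.

Both of these examples have large automorphism groups. In contrast, the only smooth non degenerate complete intersections of dimension at least three with a non zero vector field are the quadrics \cite{Be}. Thus, for varieties with a vector field, the conjecture says that $X$ is a quadric whenever $n>2c$.

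In this paper we prove this statement when $n\geq 3c-2$, that is, when $n>3(N-1)/4$, and in the whole range $n>2c$ when $c\leq4$ (Theorem~\ref{thm:main}). For a nilpotent vector field whose general orbit has large degree, the constant $3$ can be lowered almost to $1+\sqrt2$ (Theorem~\ref{thm:nilp}). We do not reach the full statement: the range $2c<n\leq3c-3$ with $c\geq5$ is not settled here. In that range we show that a counterexample would be a Fano variety of index at least $n-c+2$.

The conjecture is known under several other hypotheses. It holds for Fano varieties of codimension two \cite{BC}, and for varieties cut out scheme theoretically by quadrics \cite{IR}. There are also criteria in which the dimension is required to be large with respect to the degree \cite{BEL,ESS}. Symmetry has been used for the companion problem on the splitting of vector bundles: Ilten and S\"u\ss\ \cite{IS} treat bundles that are equivariant under a torus of dimension at least their rank. We need a single one-parameter group, which may be the additive group, and we make no assumption on the degree or on the equations of $X$.

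The closest earlier work is that of Ionescu and Russo \cite{IR}. They deduce from the quadratic equations that $X$ contains a large family of lines. We reach the same numerical range by following the Gauss map along an orbit, which shows that the Fano index of $X$ is at least $n-c+1$. The main step is to analyze the case of equality. We show that it occurs only for quadrics, under the weak assumption $n\geq c+4$ (Theorem~\ref{thm:equality}).

Section~\ref{sec:prelim} recalls the classical results that we use. In Section~\ref{sec:orbits} we study the Gauss map along orbits and characterize quadrics. Section~\ref{sec:small} contains the application to Hartshorne's conjecture. Finally, in Section~\ref{sec:nilp} we refine the bounds for nilpotent vector fields and give examples.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $V$ is a complex vector space of dimension $N+1$, and $X\subset\bP(V)$ is a smooth irreducible variety of dimension $n$ and codimension $c\geq1$, not contained in a hyperplane. Projective spaces and projective bundles parameterize lines. The transpose of a linear map $B$ is denoted by $B^\vee$.

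\subsection{Varieties of small codimension}

Let $\wX\subset V\setminus\{0\}$ be the punctured cone over $X$, and let $\wT_x\subset V$ be its tangent space at $x$. The spaces $V/\wT_x$ are the fibers of the twisted normal bundle
\[
E=N_{X/\bP(V)}(-1).
\]
This is a globally generated bundle of rank $c$, with $\det E=K_X(n+1)$. Its dual is the subbundle of $V^\vee\otimes\cO_X$ with fibers $E_x^\vee=\wT_x^\perp$. The \emph{contact locus} of a non zero $\xi\in V^\vee$ is the closed set of points of $X$ at which $\xi$ lies in $E^\vee$.

\begin{theorem}[Barth \cite{Ba}, Larsen \cite{La}]\label{thm:BL}
Let $h$ be the hyperplane class. If $2j\leq n-c$, then $H^{2j}(X,\bQ)=\bQ h^j$. If $n\geq c+2$, then $\Pic(X)$ is freely generated by $\cO_X(1)$.
\end{theorem}

\begin{theorem}[Zak \cite{Za}]\label{thm:Zak}
$(1)$ Every contact locus has dimension at most $c-1$.

\noindent $(2)$ If $n>2(N-1)/3$, then $V^\vee\to H^0(X,\cO_X(1))$ is an isomorphism.
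\end{theorem}

\begin{definition}
For $n\geq c+2$ we define the integer $s=s(X)$ by
\[
\det E=\cO_X(s),\qquad\text{that is,}\qquad K_X=\cO_X(s-n-1).
\]
\end{definition}

When $s\leq n$, the variety $X$ is Fano of index $n+1-s$. A complete intersection of degrees $d_1,\dots,d_c\geq 2$ has $s=\sum(d_i-1)\geq c$.

We will also need the following standard splitting criterion.

\begin{lemma}\label{lem:trivial}
Let $G$ be a vector bundle on $\bP^r$, $r\geq2$, with $c_1(G)=c_2(G)=0$. If $G$ is trivial on some line, then $G$ is trivial.
\end{lemma}

\begin{proof}
By a theorem of Horrocks \cite[Theorem I.2.3.2]{OSS}, a bundle on $\bP^r$ is a sum of line bundles if its restriction to some plane is. So we may assume $r=2$. Let $\ell$ be a line on which $G$ is trivial. Restriction to $\ell$ gives $H^0(G(j-1))=H^0(G(j))$ for $j<0$, hence $H^0(G(-1))=0$. The same argument for $G^\vee$ and Serre duality give $H^2(G)=0$. By Riemann--Roch, $h^0(G)\geq\chi(G)=\rk G$. The injective map $H^0(G)\to H^0(G|_\ell)$ is therefore bijective. The determinant of $H^0(G)\otimes\cO\to G$ is then a non zero section of the trivial line bundle, so this map is an isomorphism.
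\end{proof}

\subsection{Vector fields and flows}

The following terminology lets us treat the additive and the multiplicative group together.

\begin{definition}\label{def:flow}
A \emph{flow of degree $k\geq1$} on $X$ is a polynomial $g(t)=\sum_{i=0}^kt^ig_i$ with coefficients in $\End(V)$, such that $g(t)\wX=\wX$ for all $t\neq0$, and which has one of the following forms.
\begin{enumerate}
\item \emph{Additive flow:} $g(t)=\exp(tA)$, where $A^k\neq0$ and $A^{k+1}=0$. We set $B=C=g_k$.
\item \emph{Multiplicative flow:} the $g_i$ are the projectors of a decomposition $V=V_0\oplus\dots\oplus V_k$, where $V_0,V_k\neq0$. We set $B=g_k$ and $C=g_0$.
\end{enumerate}
The \emph{dual flow} is $g^*(t)=\exp(-tA^\vee)$ in the first case, and $g^*(t)=\sum t^{k-i}g_i^\vee$ in the second.
\end{definition}

\begin{remark}\label{rem:flow}
$(1)$ In both cases $BC=CB=0$. The dual flow has degree $k$ and leading coefficient $\pm C^\vee$.

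\noindent $(2)$ For $t\neq0$, the map $g^*(t)$ is a multiple of the inverse transpose of $g(t)$. Hence $g^*(t)E_x^\vee=E^\vee_{g(t)x}$.

\noindent $(3)$ If $g(t)$ is a multiplicative flow, then so is $t^kg(1/t)$, with $B$ and $C$ exchanged.
\end{remark}

\begin{lemma}\label{lem:flow}
If $n>2c$ and $H^0(X,T_X)\neq0$, then $X$ carries a flow.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BL}, every automorphism of $X$ preserves $\cO_X(1)$. By Theorem~\ref{thm:Zak}\,(2), $\Aut(X)$ is then a closed subgroup of $\mathrm{PGL}(V)$. Its Lie algebra is $H^0(X,T_X)$, so it has positive dimension and contains a copy of the additive or of the multiplicative group. In the first case this subgroup is $\exp(tA)$ with $A\neq0$ nilpotent. In the second case it lifts to a cocharacter of $\mathrm{GL}(V)$, which we multiply by a power of $t$ to make its smallest weight zero.
\end{proof}

\section{Characterization of quadrics in terms of orbits}\label{sec:orbits}

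In this section we assume that $n\geq c+2$ and we fix a flow $g(t)$ of degree $k$ on $X$.

\subsection{The Gauss map along an orbit}

For a multiplicative flow, the degree of a line bundle on an orbit closure is determined by its weights at the two ends; see for instance \cite{RW}. The next proposition is a form of this computation for $\det E$ that also applies to additive flows.

\begin{proposition}\label{prop:orbit}
We have
\[
sk\leq\deg\textstyle\bigwedge^cg^*(t)\leq ck .
\]
In particular $s\leq c$. If $s=c$, then for every $x\in\wX$ with $Bx\neq0$, the vector $Bx$ lies in $\wX$ and $C^\vee$ maps $E_x^\vee$ isomorphically onto $E_{Bx}^\vee$.
\end{proposition}

\begin{proof}
The inclusion $\cO_X(-s)=\bigwedge^cE^\vee\subset\bigwedge^cV^\vee\otimes\cO_X$ defines a morphism
\[
\omega:\wX\to\textstyle\bigwedge^cV^\vee\setminus\{0\},
\]
homogeneous of degree $s$, such that $\omega(x)$ spans $\bigwedge^cE_x^\vee$. By Remark~\ref{rem:flow}\,(2), the vectors $\bigwedge^cg^*(t)\,\omega(x)$ and $\omega(g(t)x)$ are proportional for $t\neq0$. Their ratio is a regular function without zeros on $\bC^*\times X$. Since $X$ is projective, there are $a\in\bC^*$ and an integer $e$ such that
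\begin{equation}\label{eq:equiv}
\textstyle\bigwedge^cg^*(t)\,\omega(x)=a\,t^e\,\omega(g(t)x)\qquad\text{for all }t\neq0,\ x\in\wX .
\end{equation}
The left hand side is a polynomial in $t$. As $X$ is non degenerate, we can choose $x$ with $g_0x\neq0$. Then $g_0x\in\wX$, and letting $t\to0$ we obtain $e\geq0$.

Now let $x$ be any point of $\wX$ with $Bx\neq0$; such points exist for the same reason. When $t\to\infty$, the vector $t^{-k}g(t)x$ tends to $Bx$, which therefore lies in $\wX$. By homogeneity, the polynomial \eqref{eq:equiv} has degree $e+sk$ and leading coefficient $a\,\omega(Bx)$. This proves the inequalities. If $s=c$, then $e=0$, and the coefficient of $t^{ck}$ gives
\[
\textstyle\bigwedge^cC^\vee\,\omega(x)=\pm a\,\omega(Bx)\neq0 .
\]
This is the last assertion.
\end{proof}

\subsection{The case of equality}

We now assume that $s=c$. By Remark~\ref{rem:flow}\,(3), the last assertion of Proposition~\ref{prop:orbit} also holds with $B$ and $C$ exchanged. We use it to find linear spaces in $X$ on which $E$ can be described. Set
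\[
F=\bP(\Ima B),\qquad F'=\bP(\Ima C).
\]
For an additive flow these two spaces coincide.

\begin{lemma}\label{lem:F}
Assume $s=c$. Then $F$ and $F'$ are contained in $X$, and
\[
E^\vee|_F\subset\Ima C^\vee\otimes\cO_F,\qquad
E^\vee|_{F'}\subset\Ima B^\vee\otimes\cO_{F'} .
\]
Moreover, $B:\wX\to\Ima B$ is a submersion at every $x$ with $Bx\neq0$.
\end{lemma}

\begin{proof}
Let $Bx\neq0$. The map $C^\vee$ is injective on $E_x^\vee$, and it vanishes on $\Ima B^\vee=(\Ker B)^\perp$ because $BC=0$. Hence $\wT_x^\perp\cap(\Ker B)^\perp=0$, that is, $B\wT_x=\Ima B$. It follows that the points $[Bx]$ are dense in $F$. By Proposition~\ref{prop:orbit} they belong to $X$ and satisfy $E_{Bx}^\vee\subset\Ima C^\vee$. Both conditions are closed, so they hold on all of $F$. The case of $F'$ is symmetric.
\end{proof}

The next proof uses the Chern polynomial argument of Tango \cite{Ta}.

\begin{lemma}\label{lem:ranks}
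Assume $s=c\geq2$. Then $B$ and $C$ have the same rank $m$, and $m>c$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $m=\rk B$ is at least $m'=\rk C$. Lemma~\ref{lem:F} gives an exact sequence of vector bundles
\begin{equation}\label{eq:K}
0\to K\to\cO_F^{\oplus m'}\to E|_F\to0
\end{equation}
on $F=\bP^{m-1}$. In particular $m\geq m'\geq c\geq2$, so $\dim F\geq1$ and $c_1(E|_F)=ch\neq0$. If $m'<m$, the product of the Chern polynomials of $K$ and $E|_F$ has degree at most $m-1$ and equals $1$ modulo $h^m$. Both factors are then constant, a contradiction. Hence $m'=m$. Finally, $m=c$ would make $E|_F$ trivial.
\end{proof}

\begin{lemma}\label{lem:Pi}
Assume $s=c\geq2$, and put $q=m-c$. There exists a linear space $\Pi\subset X$ of dimension $q$ such that a hyperplane of $\Pi$ is contained in $F'$ and
\[
E|_\Pi\cong\cO_\Pi(1)^{\oplus c}.
\]
\end{lemma}

\begin{proof}
Choose $x\in\wX$ with $p=Bx\neq0$, and let $M=C(\wT_p)$. By Lemma~\ref{lem:F}, the space $\wT_p$ contains $\Ker C$. Since it has codimension $c$ in $V$, we have $\dim M=q$. Note also that $M\subset\Ima C\subset\Ker B$.

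Consider the fiber $Y=\{y\in\wX: By=p\}$. It is closed in $V$, and by Lemma~\ref{lem:F} it is smooth, with tangent spaces $\wT_y\cap\Ker B$. For every $y\in Y$, Proposition~\ref{prop:orbit} gives $E_p^\vee=C^\vee E_y^\vee$. Taking annihilators, we get $\wT_p=C^{-1}(\wT_y)$, and so $M\subset\wT_y$. Thus the constant vector fields with values in $M$ are tangent to $Y$, and $Y$ is invariant under translation by $M$. In particular,
\[
\Pi=\bP(\bC x\oplus M)
\]
is contained in $X$. Its hyperplane $\bP(M)$ lies in $F'$.

Every point of $\Pi\setminus\bP(M)$ has a representative in $Y$. Hence $C^\vee$ defines a morphism
\[
E^\vee|_\Pi\to E_p^\vee\otimes\cO_\Pi
\]
which is an isomorphism outside $\bP(M)$. It vanishes along $\bP(M)$, because there $E^\vee\subset\Ima B^\vee\subset\Ker C^\vee$ by Lemma~\ref{lem:F}. Dividing by an equation of $\bP(M)$, we obtain a generically bijective morphism $E^\vee|_\Pi\to\cO_\Pi(-1)^{\oplus c}$. Both bundles have determinant $\cO_\Pi(-c)$, so it is an isomorphism.
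\end{proof}

We can now prove the main result of this section. The idea is that the second Chern class of $E$ can be computed on any surface in $X$, and the results must agree.

\begin{theorem}\label{thm:equality}
Assume that $n\geq c+4$ and that $X$ carries a flow. Then either $X$ is a quadric hypersurface, or $s\leq c-1$. In the second case $X$ is Fano of index at least $n-c+2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:orbit} we may assume $s=c$. If $c=1$, then $X$ is a hypersurface of degree $s+1=2$. Suppose that $c\geq2$, and let $q=m-c\geq1$ be as above. By Theorem~\ref{thm:BL}, a class in $H^4(X,\bQ)$ that vanishes on one plane contained in $X$ is zero.

Suppose first that $q=1$. Then the bundle $K$ in \eqref{eq:K} has rank one, so
\[
\bigl(c_1(E)^2-c_2(E)\bigr)|_F=c_2(K)=0 .
\]
As $\dim F=c\geq2$, the class $c_1(E)^2-c_2(E)$ vanishes on $X$. On the other hand, choose $x\in X$ and $0\neq\xi\in E_x^\vee$, and let $S$ be the smooth irreducible surface cut out on $X$ by $n-2$ general hyperplanes through $x$. The contact locus of $\xi$ has dimension at most $c-1\leq n-2$, so it meets $S$ in a finite set. Therefore the morphism
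\[
\psi:\bP(E^\vee|_S)\to\bP(V^\vee)
\]
has a finite non empty fiber, and it is generically finite onto its image. The top self-intersection of $\psi^*\cO(1)$ is then positive. This number is the degree of the Segre class $c_1(E)^2-c_2(E)$ on $S$, and we have a contradiction.

Suppose now that $q\geq2$, and let $G=E(-1)$. We have $c_1(G)=0$. By Lemma~\ref{lem:Pi}, $G$ is trivial on a plane, so $c_2(G)=0$ in $H^4(X,\bQ)$. By the same lemma, $G$ is trivial on a line of $F'=\bP^{m-1}$. Lemma~\ref{lem:trivial} now gives $E|_{F'}\cong\cO(1)^{\oplus c}$. By Lemma~\ref{lem:F}, this bundle is a quotient of $\cO^{\oplus m}$. The kernel has rank $m-c$ and total Chern class $(1+h)^{-c}$, whose term of degree $m-1$ is non zero. Hence $m-c\geq m-1$, which contradicts $c\geq2$.
\end{proof}

\section{Hartshorne's conjecture for varieties with a vector field}\label{sec:small}

\subsection{Hyperplanes tangent along a line}

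When $s<c$, every line of $X$ lies in a contact locus, and Zak's theorem bounds the dimension of $X$. This type of estimate goes back to Ionescu and Russo \cite{IR}, who work with the dimension of the variety of lines through a general point. We include the proof of the version that we need.

\begin{proposition}\label{prop:lines}
If $n\geq c+2$ and $s<c$, then $n\leq2s+c-1$.
\end{proposition}

\begin{proof}
We may assume $2s\leq n$. Then $X$ is Fano of index $n+1-s>(n+1)/2$. By Mori's theorem \cite[Theorem V.1.6]{Ko}, every point $x\in X$ lies on a rational curve of anticanonical degree at most $n+1$. This curve must be a line $\ell$. The variety $\cL$ of lines of $X$ through $x$ satisfies
\[
\dim\cL\geq\chi\bigl(N_{\ell/X}(-1)\bigr)=\deg N_{\ell/X}=n-1-s .
\]

Let $I\subset\cL\times\bP(E_x^\vee)$ be the closed set of pairs $(\ell,[\xi])$ such that $\ell$ lies in the contact locus of $\xi$. On any line, $E$ is a sum of $c$ line bundles whose degrees are non negative and add up to $s$. Hence $h^0(E^\vee|_\ell)\geq c-s$. The sections of $E^\vee|_\ell\subset V^\vee\otimes\cO_\ell$ are constant covectors, so all the fibers of $I\to\cL$ have dimension at least $c-s-1\geq0$.

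A family of dimension $j$ of lines through $x$ sweeps out a variety of dimension $j+1$. By Theorem~\ref{thm:Zak}\,(1), the fibers of $I\to\bP(E_x^\vee)$ have dimension at most $c-2$. Therefore
\[
(n-1-s)+(c-s-1)\leq\dim I\leq(c-1)+(c-2),
\]
and the result follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume that $n>2c$ and $H^0(X,T_X)\neq0$. If $X$ is not a quadric hypersurface, then
\begin{equation}\label{eq:main}
c\geq5\qquad\text{and}\qquad\frac{n-c+1}{2}\leq s\leq c-1 .
\end{equation}
In particular, $X$ is a quadric hypersurface if $n\geq3c-2$ or if $c\leq4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flow} and Proposition~\ref{prop:orbit}, we have $s\leq c$. If $c=1$, then $\deg X=s+1\leq2$ and $X$ is a quadric. So let $c\geq2$.

We first show that $s<c$. This follows from Theorem~\ref{thm:equality} unless $n<c+4$, which happens only for $(n,c)=(5,2)$. In that case $s=2$ would make $X$ a del Pezzo manifold, linearly normal by Theorem~\ref{thm:Zak}\,(2). A linearly normal del Pezzo manifold of codimension two has degree four and is a complete intersection of two quadrics \cite[\S8]{Fu}. It has no vector fields \cite{Be}, so again $s<c$.

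Proposition~\ref{prop:lines} now gives
\[
2c+1\leq n\leq2s+c-1\leq3c-3 .
\]
This proves the bounds on $s$ and shows that $c\geq4$. If $c=4$, then $n=9$ and $s=3$, so $X$ is a Fano manifold of Picard number one and index $n-2$. For such a manifold of genus $\gamma$ one has $h^0(\cO_X(1))=n+\gamma-1$, and linear normality gives $\gamma=6$. By Mukai's classification \cite{Mu}, those of genus $6$ have dimension at most $6$. Hence $c\geq5$.
\end{proof}

Thus a counterexample to the conjecture with a non zero vector field would already violate the inequality $s\geq c$, which holds for all complete intersections.

\begin{corollary}
If $c\geq3$ and $n>3(N-1)/4$, then $\Aut(X)$ is finite.
\end{corollary}

\begin{proof}
Here $n\geq3c-2>2c$, so $H^0(X,T_X)=0$ by Theorem~\ref{thm:main}. As in Lemma~\ref{lem:flow}, $\Aut(X)$ is a linear algebraic group.
\end{proof}

\begin{remark}
If the dual variety of $X$ is a hypersurface and $x$ is general, the map $I\to\bP(E_x^\vee)$ in the proof of Proposition~\ref{prop:lines} is not dominant, and the bound improves by one. Fedorov \cite[Theorem A]{Fe} has recently shown that the dual variety is a hypersurface whenever $n\geq c+6$. With this result, which we have not used, Theorem~\ref{thm:main} extends to $n=3c-3$.
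\end{remark}

\section{Nilpotent vector fields and examples}\label{sec:nilp}

\subsection{A bound in terms of the Jordan type}

Let $\exp(tA)$ be an additive flow of degree $k$ on $X$. To each Jordan block of $A$ of size $r$ we attach the integers $r-1,r-3,\dots,1-r$. Let $w_1\geq\dots\geq w_{N+1}$ be the list of all these integers. They are the weights on $V$, and on $V^\vee$, of an $\mathfrak{sl}_2$-triple containing $A$.

\begin{theorem}\label{thm:nilp}
Assume that $n>2c$, that $X$ is not a quadric hypersurface, and that $X$ carries an additive flow of degree $k$. Then
\[
k(n-c+1)\leq2(w_1+\dots+w_c).
\]
Moreover, if $\kappa=1+1/k$, then
\[
n+1\leq\bigl(\kappa+\sqrt{1+\kappa^2}\bigr)\,c .
\]
\end{theorem}

\begin{proof}
Put $w=w_1+\dots+w_c$. The weights of $\bigwedge^cV^\vee$ lie between $-w$ and $w$, and $A$ shifts them by $2$. Hence $\bigwedge^cg^*(t)$ has degree at most $w$. By Proposition~\ref{prop:orbit} we get $sk\leq w$, and the first inequality follows from \eqref{eq:main}.

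For the second one, write $u_+=\max(u,0)$ and $L=k+1$, and let $0\leq\theta\leq L$. The weights of a block of size $r\leq L$ are the midpoints of the $r$ intervals of length $2$ that subdivide $[-r,r]$. By convexity, the sum of the numbers $(w_j-\theta)_+$ over this block is at most
\[
\frac12\int_{-r}^r(u-\theta)_+\,du=\frac{(r-\theta)_+^2}{4}\leq r\,\frac{(L-\theta)^2}{4L}.
\]
Here we used that $(r-\theta)_+^2/r$ is non decreasing in $r$. Adding over all blocks,
\[
w\leq c\theta+\sum_j(w_j-\theta)_+\leq c\theta+(N+1)\frac{(L-\theta)^2}{4L}.
\]
For $\theta=L\bigl(1-2c/(N+1)\bigr)$, the right hand side equals $cL(n+1)/(n+c+1)$. The first inequality of the theorem then gives
\[
(n+1)^2-c^2\leq2\kappa c\,(n+1),
\]
and the second one follows.
\end{proof}

The constant $\kappa+\sqrt{1+\kappa^2}$ is smaller than $2.86$ for $k\geq4$ and smaller than $2.6$ for $k\geq10$. It tends to $1+\sqrt2$ as $k$ grows. The first inequality also gives the conjecture in the whole range $n>2c$ for the following Jordan types.

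\begin{corollary}
Assume that $n>2c$ and that $X$ carries an additive flow of degree $k$ with $2(w_1+\dots+w_c)<k(c+2)$. Then $X$ is a quadric hypersurface.\qed
\end{corollary}

\subsection{Examples}

The intermediate inequalities are all attained.

\begin{example}
A smooth quadric of dimension $n\geq3$ has $s=c=1$ and carries flows of both kinds. It gives equality in Proposition~\ref{prop:orbit}.
\end{example}

\begin{example}
The Grassmannian of lines of $\bP^4$, embedded in $\bP^9$, has $(n,c,s)=(6,3,2)$. The spinor tenfold in $\bP^{15}$ has $(n,c,s)=(10,5,3)$. Both are homogeneous and satisfy
\[
n=2c=2s+c-1 .
\]
So Proposition~\ref{prop:lines} is sharp, and the hypothesis $n>2c$ cannot be removed from Theorem~\ref{thm:main}.

On the Grassmannian, consider the flow of a regular nilpotent element of $\mathfrak{sl}_5$. It has Jordan blocks of sizes $7$ and $3$ on $V=\bigwedge^2\bC^5$. Thus $k=6$ and $w_1+w_2+w_3=6+4+2=sk$, so the inequality $sk\leq w_1+\dots+w_c$ is sharp as well.
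\end{example}

\end{document}
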